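\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{asn}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\lag}{lag}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_N}
\allowdisplaybreaks

\begin{document}

\title{Maximal Robustness of Local Projections with Long Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
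When a vector autoregression is perturbed by a moving average term of order $T^{-\zeta}$, the usual local projection (LP) confidence interval is known to be valid for $\zeta>1/4$. We find the exact range in which any estimator can be uniformly root-$T$ normal and correctly centered. Suppose there are as many shocks as variables, and the squared coefficients of the unscaled moving average beyond lag $k$ sum to $O(k^{-2s})$. Then the range is $\zeta+s>1/4$. Least-squares LP covers all of it, with unchanged asymptotic variance and a lag length that depends on neither $\zeta$ nor $s$. With more shocks than variables, no estimator improves on $\zeta>1/4$. We also obtain the minimax rate for every $\zeta>0$, and prove uniform validity of LP after AIC or BIC lag selection when $\zeta>1/4$.
\end{abstract}

\section{Introduction}

Local projections \citep{Jorda2005} are often preferred to vector autoregressions (VARs) because they are less sensitive to errors in the dynamic specification. \citet[henceforth MPQW]{MPQW} gave this preference a formal basis. They add a moving average (MA) term $T^{-\zeta}\alpha(L)\varepsilon_t$ to a finite-order structural VAR and show that it affects a fixed-lag LP only at order $T^{-2\zeta}$. The usual confidence interval is therefore valid if $\zeta>1/4$. Their theorem does not say whether larger misspecification can be handled, by LP or by anything else.

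This paper answers that question. Our main result replaces the remainder $T^{-2\zeta}$ in the MPQW expansion by
\begin{equation}\label{eq:tau}
\tau_p\equiv T^{-2\zeta}\sum_{\ell=1}^\infty \min\{\ell/p,1\}\,\|\alpha_\ell\|^2,
\end{equation}
where $p$ is the number of lags in the regression. The expansion holds simultaneously for all $p$ up to $T/(\log T)^{30}$ and needs only four moments of the shocks. It is centered at the infinite-lag population coefficient, which is the structural impulse response whenever the shock is invertible. It also covers invertible global misspecification, $\zeta=0$.

We then show that no estimator is more robust. Suppose $\sum_{\ell\ge k}\|\alpha_\ell\|^2=O(k^{-2s})$, where $s=0$ imposes nothing beyond absolute summability. With as many shocks as variables, a uniformly root-$T$ normal and correctly centered estimator exists if and only if
\[\zeta+s>1/4,\]
and long-lag least-squares LP is such an estimator. For instance, if the absolutely summable coefficients satisfy $\|\alpha_\ell\|=O(\ell^{-1/2})$, the LP interval is valid for \emph{every} $\zeta>0$. For all $\zeta>0$ and $s\ge0$ the minimax rate is exactly $T^{-\min\{1/2,\,2(\zeta+s)\}}$, and a penalized LP attains it. With more shocks than variables the same statements hold with $s$ replaced by zero, so the MPQW threshold is then a limit on all methods.

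Because the expansion is simultaneous in $p$, it also covers data-dependent lag lengths. MPQW prove pointwise validity after BIC selection when $\zeta\ge1/2$, and leave uniform validity open (their Supplemental Appendix C.3). We establish it for both AIC and BIC and all $\zeta>1/4$.

\paragraph{Literature.}
The model and the double robustness argument come from MPQW, who build on \citet{Schorfheide2005}. The classical normal limit theory for long autoregressions assumes $p^3/T\to0$ and that the norms of the omitted coefficients sum to $o(T^{-1/2})$ \citep{Berk1974,Lewis1985}. Our condition concerns their squares, and $p$ can be almost proportional to $T$. \citet{Xu2026} develops LP inference with a diverging lag order, extending \citet{MOPM2021}. He allows persistent data, growing horizons and conditional heteroskedasticity, none of which we treat. \citet{Guo2026} extend robustness under moderate local misspecification to overidentified LPs, and relate the tolerable misspecification to the number of extra lag controls. We are not aware of an earlier second-order expansion for least-squares LP at the lag lengths considered here, or of a matching lower bound.

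With independent observations, series estimators of partially linear models are known to have a bias that is a product of two approximation errors, even with many regressors \citep{Donald1994,Cattaneo2018}. Those arguments condition on the regressors, which is not possible when they are lagged outcomes. We use a cumulant expansion instead. Its counting of linear constraints is in the spirit of the moment method for random Toeplitz matrices \citep{Bryc2006}.

A threshold at smoothness $1/4$ is familiar from quadratic functionals \citep{Bickel1988,Cai2005}, as is the failure of root-$T$ estimation without smoothness \citep{Ritov1990}. \citet{Balakrishnan2023} show for several functionals that a second-order remainder cannot be improved without further structure. Our penalized estimator is the partialling-out lasso \citep{Belloni2014,Chernozhukov2018}, analyzed by the standard argument of \citet{Bickel2009}. For LPs with selection among many controls, see \citet{Adamek2024} and \citet{Cha2026}. We use the lasso only to remove a logarithmic factor from the rate.

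\paragraph{Outline.}
Section \ref{sec:frame} sets up the model. Section \ref{sec:upper} contains the expansion and its consequences for coverage, and Section \ref{sec:lower} the lower bounds. Section \ref{sec:conc} concludes. Lemmas and proofs are in the appendices.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the operator norm, and $\iota_k$ for a unit vector. For a vector or lag polynomial, $|\cdot|_1$ is the sum of the norms of its coefficients. Unless called pointwise, limits and stochastic orders hold along every sequence of data generating processes (DGPs) that satisfies the assumptions with fixed constants, so they are uniform. The positive numbers $c,C$ depend only on those constants and on the horizon, and $T$ is taken sufficiently large.

\section{Framework}\label{sec:frame}

\subsection{Model and assumptions}

We observe $y_1,\dots,y_T$ from the stationary $n$-dimensional process
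\begin{equation}\label{eq:model}
A(L)y_t=H[I+T^{-\zeta}\alpha(L)]\varepsilon_t,\qquad A(L)=I-\sum_{\ell=1}^{p_0}A_\ell L^\ell,\qquad \alpha(L)=\sum_{\ell=1}^\infty\alpha_\ell L^\ell,
\end{equation}
with $m\ge n$ shocks and $p_0\ge1$. Fix an outcome $i^*\le n$, a shock $j^*\le n$ and a horizon $h\ge1$.

\begin{asn}\label{asn}
For a constant $M<\infty$:
\begin{enumerate}[i)]
\item The $\varepsilon_t$ are i.i.d.\ with independent mean-zero components and variance $D=\diag(\sigma_1^2,\dots,\sigma_m^2)$, where $\sigma_j^2\ge1/M$ and $E\varepsilon_{j,t}^4\le M$.
\item $A(L)$ has a one-sided inverse, and $|A|_1+|A^{-1}|_1\le M$.
\item For $i\le j^*$, $H_{ii}=1$ and $H_{ij}=0$ when $j>i$. Also $\|H\|\le M$, and the eigenvalues of $\Sigma\equiv HDH'$ are at least $1/M$.
\item $|\alpha|_1\le M$.
\item Either $\zeta>0$; or $\zeta=0$, $m=n$, and $I+\alpha(L)$ has a one-sided inverse with $|(I+\alpha)^{-1}|_1\le M$.
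\end{enumerate}
\end{asn}

For $\zeta>0$ this is a uniform version of Assumption 2.1 in MPQW. We require $\Sigma$ to be nonsingular, which their rank condition implies as soon as more than $p_0$ lags are used.

Let $\Theta(L)\equiv A(L)^{-1}H[I+T^{-\zeta}\alpha(L)]$. The target is $\theta_{h,T}\equiv\iota_{i^*}'\Theta_h\iota_{j^*}$. Define
\[\xi_t\equiv\iota_{i^*}'\Big(\sum_{j>j^*}\Theta_h\iota_j\varepsilon_{j,t}+\sum_{\ell=1}^h\Theta_{h-\ell}\varepsilon_{t+\ell}\Big),\qquad V_h\equiv E\xi_t^2/\sigma_{j^*}^2.\]
For $\zeta>0$, $V_h$ differs from the asymptotic variance of fixed-lag LP by $O(T^{-\zeta})$. We call the shock \emph{invertible} if $\varepsilon_{j^*,t}$ lies in the closed linear span of $y_{1,t},\dots,y_{j^*,t}$ and all lags of $y_t$. This always holds when $m=n$ and $T$ is large.

\paragraph{Tail decay.}
For $s\ge0$, let $\cP(\zeta,s)$ be the class of DGPs that satisfy Assumption \ref{asn} and
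\[\sum_{\ell\ge k}\|\alpha_\ell\|^2\le M^2k^{-2s}\quad\text{for all }k\ge1.\]
The classes shrink as $s$ grows, and the restriction is vacuous at $s=0$. Since $p\tau_p=T^{-2\zeta}\sum_{k=1}^p\sum_{\ell\ge k}\|\alpha_\ell\|^2$,
\begin{equation}\label{eq:taubound}
\tau_p\le CT^{-2\zeta}p^{-2s}\quad\text{on }\cP(\zeta,s),\text{ for }s<1/2.
\end{equation}

\subsection{Estimators}

Given a maximal lag length $\bar p$, all regressions use the $N=T-h-\bar p$ dates in $\cT\equiv\{\bar p+1,\dots,T-h\}$. The \emph{controls} at lag length $p\le\bar p$ are $y_{1,t},\dots,y_{j^*-1,t}$ and $y_{t-1},\dots,y_{t-p}$.

\begin{enumerate}[1.]
\item The \emph{LP estimator} $\hat\beta_h(p)$ is the least-squares coefficient on $y_{j^*,t}$ when $y_{i^*,t+h}$ is regressed on $y_{j^*,t}$ and the controls. Its usual standard error is given by $\se(p)^2=\sum_t\hat\xi_t^2/(N\sum_t\hat x_t^2)$. Here $\hat\xi_t$ is the residual of that regression, and $\hat x_t$ is the residual of $y_{j^*,t}$ on the controls.
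\item The \emph{penalized LP estimator} is $\tilde\beta_h(p)=\sum_t\tilde x_t\tilde z_t/\sum_t\tilde x_t^2$, where $\tilde x_t$ and $\tilde z_t$ are lasso residuals of $y_{j^*,t}$ and $y_{i^*,t+h}$ on the controls. Each lasso minimizes the mean squared residual plus $2\lambda$ times the $\ell_1$ norm of the coefficients, with $\lambda\equiv T^{-1/2}(\log T)^7$.
\end{enumerate}
Let $\beta_{h,T}$ be the population LP coefficient with infinitely many lags, and let
\[p_T^*\equiv\lfloor T/(\log T)^{30}\rfloor.\]

\section{Robust local projections, long lags}\label{sec:upper}

\subsection{Large-sample distribution and coverage}

The main result bounds the error of LP at all lag lengths at once.

\begin{prop}\label{prop:main}
Under Assumption \ref{asn}, if $p_0\le\bar p\le p_T^*$, then
\[\hat\beta_h(p)-\beta_{h,T}=\frac{1}{\sigma_{j^*}^2N}\sum_{t\in\cT}\xi_t\varepsilon_{j^*,t}+R_p,\qquad
\max_{p_0\le p\le\bar p}\frac{|R_p|}{\tau_p+T^{-1/2}/\log T}=O_p(1).\]
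Moreover, $|\beta_{h,T}-\theta_{h,T}|\le CT^{-2\zeta}$, and $\beta_{h,T}=\theta_{h,T}$ if the shock is invertible.
\end{prop}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Since $\tau_p\le M^2T^{-2\zeta}$, fixing $p$ recovers Proposition 3.1 of MPQW under Assumption \ref{asn}. Increasing $p$ leaves the leading term alone and discounts misspecification at lag $\ell<p$ by the factor $\ell/p$.

The difficulty lies in lag lengths beyond $\sqrt T$. The usual double robustness argument bounds the remainder by the product of the errors in the two nuisance regressions. That bound includes an overfitting term of order $p/T$, so it requires $p=o(\sqrt T)$ and yields only the range $2\zeta+s>1/2$. But the two overfitting errors are nearly orthogonal. If $y_t$ is scalar i.i.d.\ noise with sample autocorrelations $\hat\rho_\ell$, their inner product is approximately $\sum_{\ell\le p}\hat\rho_\ell\hat\rho_{\ell+h}$, which is of order $\sqrt p/T$. The proof shows that this cancellation occurs at every order in the expansion of the inverse Gram matrix, and that serial dependence disturbs it only to second order.

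\begin{cor}\label{cor:cover}
Impose Assumption \ref{asn}. Let $p_0\le\underline p\le\bar p\le p_T^*$ be deterministic, and let $\hat p$ be any random lag length with $P(\underline p\le\hat p\le\bar p)\to1$. Suppose that either (a) $\zeta>1/4$, or (b) the shock is invertible and $\sqrt T\tau_{\underline p}\to0$. Then
\[\frac{\hat\beta_h(\hat p)-\theta_{h,T}}{\se(\hat p)}\overset{d}{\to}N(0,1),\qquad \frac{T\,\se(\hat p)^2}{V_h}\overset{p}{\to}1.\]
\end{cor}
\begin{proof}See Appendix \ref{app:cover}.\end{proof}

Let $m=n$. By \eqref{eq:taubound}, condition (b) holds on $\cP(\zeta,s)$ with $\underline p=p_T^*$ whenever $\zeta+s>1/4$. A lag length $\underline p\ge T^\gamma$ suffices if $\zeta+\gamma\min\{s,1/2\}>1/4$. Two cases with a fixed, absolutely summable $\alpha(L)$ deserve mention. If $\|\alpha_\ell\|=O(\ell^{-1/2})$, we can take $s=1/4$, so every $\zeta>0$ is covered. With no decay condition at all, dominated convergence gives pointwise validity at the endpoint $\zeta=1/4$ whenever $\underline p\to\infty$.

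\subsection{Lag length selection}

Corollary \ref{cor:cover} permits any selection rule that picks at least $p_0$ lags. An information criterion need not do so when some VAR coefficients are close to zero. This turns out to be harmless.

\begin{cor}\label{cor:ic}
Impose Assumption \ref{asn}, $\zeta>1/4$ and $p_0\le\bar p\le p_T^*$. Let $\hat\Sigma(p)$ be the residual covariance matrix of a least-squares VAR($p$), and let $\hat p$ minimize $\log\det\hat\Sigma(p)+pg_T$ over $1\le p\le\bar p$. If $0\le g_T=O(T^{-\gamma})$ for some $\gamma>1/2$, the conclusions of Corollary \ref{cor:cover} hold.
\end{cor}
\begin{proof}See Appendix \ref{app:ic}.\end{proof}

The condition on $g_T$ is met by AIC and BIC. The result needs no lower bound on any VAR coefficient.

\subsection{Lag lengths proportional to the sample size}

Penalization removes the logarithmic restriction on $p$.

\begin{prop}\label{prop:lasso}
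Under Assumption \ref{asn}, if $p_0\le p=\bar p\le T/2$ and $\tau_p\to0$, then
\[\tilde\beta_h(p)-\beta_{h,T}=\frac{1}{\sigma_{j^*}^2N}\sum_{t\in\cT}\xi_t\varepsilon_{j^*,t}+O_p(\tau_p+\lambda T^{-\zeta}+\lambda^2).\]
\end{prop}
\begin{proof}See Appendix \ref{app:lasso}.\end{proof}

For $\zeta>0$, the condition $\tau_p\to0$ is automatic and the remainder is $O_p(\tau_p)+o_p(T^{-1/2})$.

\section{The limits of robust inference}\label{sec:lower}

\subsection{Undetectable misspecification}

Consider the scalar Gaussian process
\[y_t=\varepsilon_t-u\varepsilon_{t-h}+\sqrt u\,(\varepsilon_{t-J}+\varepsilon_{t-J-h}),\qquad J\ge T+h.\]
Its autocovariance at lag $h$ is proportional to $-u+u=0$, so a sample of length $T$ is exactly white noise. Yet the impulse response is $-u$. MA coefficients of size $\sqrt u$ beyond the span of the sample thus hide a response of size $u$. If a spare shock is available, it can drive the last two terms, and they can then be placed at short lags.

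To state the general result, put
\[\zeta^*\equiv\begin{cases}\zeta+s&\text{if }m=n,\\ \zeta&\text{if }m>n.\end{cases}\]
Fix a Gaussian DGP with $\alpha(L)=0$, the \emph{baseline VAR}, and take $M$ large enough that it satisfies the bounds in Assumption \ref{asn} strictly. Constants may now depend on the baseline.

\begin{prop}\label{prop:pair}
There is a sequence of Gaussian DGPs in $\cP(\zeta,s)$ whose impulse response differs from that of the baseline VAR by at least $cT^{-2\zeta^*}$, while the total variation distance between the two distributions of $(y_1,\dots,y_T)$ tends to zero.
\end{prop}
\begin{proof}See Appendix \ref{app:pair}.\end{proof}

\subsection{The robustness frontier}

We call $r_T$ the minimax rate if some estimator has error $O_p(r_T)$ uniformly over the class and none has error $o_p(r_T)$ uniformly.

\begin{cor}\label{cor:frontier}
The following statements hold for the class $\cP(\zeta,s)$.
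\begin{enumerate}[i)]
\item An estimator with $\sqrt{T/V_h}\,(\hat\theta-\theta_{h,T})\overset{d}{\to}N(0,1)$ uniformly exists if and only if $\zeta^*>1/4$. In that case $\hat\beta_h(p_T^*)$ is one.
\item Any confidence interval with uniform asymptotic coverage at least $1-\kappa$ has length at least $cT^{-2\zeta^*}$ with probability at least $1-2\kappa-o(1)$ under the baseline VAR.
\item If $\zeta^*>0$ and $(\zeta,s)\ne(0,1/4)$, the minimax rate is $T^{-\min\{1/2,\,2\zeta^*\}}$.
\end{enumerate}
\end{cor}
\begin{proof}See Appendix \ref{app:frontier}.\end{proof}

Thus, whenever $\zeta^*<1/4$, a uniformly valid interval at any conventional level must be wider than the LP interval by a power of $T$, even if the VAR happens to be correct.

MPQW hold $\alpha(L)$ fixed as $T$ grows. In that pointwise sense, we saw that $\zeta\ge1/4$ suffices when $m=n$. Some decay condition is needed to go any lower.

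\begin{prop}\label{prop:point}
Let $m=n$ and $0<\zeta<1/4$. Fix $A(L)$ and $H$ at their baseline values, and let the shocks be Gaussian. For any sequence of estimators $\hat\theta$, there are an absolutely summable $\alpha(L)$ and a positive diagonal $D$, neither depending on $T$, at which $\sqrt T(\hat\theta-\theta_{h,T})$ is not $O_p(1)$.
\end{prop}
\begin{proof}See Appendix \ref{app:point}.\end{proof}

\section{Conclusion}\label{sec:conc}

The results have three implications.
\begin{enumerate}[1.]
\item Adding lags to an LP has no first-order cost until the lag length is within a logarithmic factor of the sample size, and it enlarges the set of DGPs for which the interval is valid.
\item Over the classes $\cP(\zeta,s)$, no bias correction can extend centered root-$T$ normal inference beyond the range of long-lag least squares. The remaining obstacles are non-invertibility and dynamics at lags of the order of the sample length.
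\item Within the MPQW range $\zeta>1/4$, selecting the lag length by AIC, as they recommend, is uniformly valid.
\end{enumerate}

Several questions remain. The exponent 30 comes from the proof and is not a guide to finite samples; we do not know whether Proposition \ref{prop:main} extends to all $p=o(T)$. At the single point $(\zeta,s)=(0,1/4)$, our bounds on the minimax rate differ by a logarithmic factor. Finally, MPQW extend their fixed-lag expansion to conditionally heteroskedastic shocks, whereas our long-lag proofs use independence.

\appendix

\section{Auxiliary results}

Throughout the appendices, $\bar p\le T/2$, so $N\ge T/3$. We abbreviate $\beta=\beta_{h,T}$, $\theta=\theta_{h,T}$, and
\[\delta=T^{-\zeta},\quad \eta=T^{-1/2}/\log T,\quad B=T^{1/4}\log T,\quad W=p_T^*+h+1,\quad q=6\lceil\log T\rceil.\]
For scalar series, $\ip{U}{V}\equiv N^{-1}\sum_{t\in\cT}U_tV_t$, with associated norm $\|\cdot\|_N$.

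If $U_t=\phi(L)\varepsilon_t$ and $V_t$ are scalar linear processes in the shocks, then
\begin{equation}\label{eq:var}
\var(\ip{U}{V})\le C|\phi|_1^2\,E[V_t^2]/T.
\end{equation}
Indeed, let $\mathbf U,\mathbf V$ map the standardized shocks to $(U_t)_{t\in\cT}$ and $(V_t)_{t\in\cT}$. Then $N\ip{U}{V}$ is a quadratic form in independent variables with bounded fourth moments, so its variance is at most $C\|\mathbf U'\mathbf V\|^2\le C\|\mathbf U\|_{\op}^2\|\mathbf V\|^2$.

\subsection{Wold coordinates}

\begin{lem}\label{lem:wold}
We have $y_t=\Psi(L)e_t$ and $e_t=\Pi(L)y_t$, where $e_t$ is white noise with variance $I_n$. The filters are one-sided and mutually inverse, $\Psi_0$ is lower triangular, and $|\Psi|_1+|\Pi|_1\le C$. For $p\ge p_0$,
\[\sum_{\ell>p_0}\|\Pi_\ell\|\le C\delta,\qquad \sum_{\ell>p}\|\Pi_\ell\|^2\le C\tau_p,\qquad \sum_{\ell}\min\{\ell,p\}\|\Pi_\ell\|^2\le C(1+p\tau_p).\]
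\end{lem}

\begin{proof}
Let $u_t=A(L)y_t$. We first find $\pi(L)=\sum_{\ell\ge1}\pi_\ell L^\ell$ such that $v_t=[I+\pi(L)]u_t$ is orthogonal to past $u$, $|\pi|_1\le C\delta$, and $\psi=(I+\pi)^{-1}$ is one-sided with $|\psi|_1\le C$. If $\zeta=0$, take $I+\pi=H(I+\alpha)^{-1}H^{-1}$. If $\zeta>0$, write $Eu_tu_{t-k}'=\Sigma1\{k=0\}+F_k$, where $\sum_k\|F_k\|\le C\delta$. The orthogonality conditions read
\[\pi_k=-\Big(F_k+\sum_{\ell\ge1}\pi_\ell F_{k-\ell}\Big)\Sigma^{-1},\qquad k\ge1.\]
The right side is a contraction in $|\cdot|_1$. This gives $\pi$, and a Neumann series gives $\psi$. In both cases $\var(v_t)$ has eigenvalues in $[c,C]$. With $\Omega$ its Cholesky factor, set $\Pi=\Omega^{-1}(I+\pi)A$ and $\Psi=\Pi^{-1}$.

For $k\ge1$, the projection of $u_t$ on $\{u_{t-\ell}\}_{\ell\ge k}$ has no larger mean square than its projection on $\{\varepsilon_{t-\ell}\}_{\ell\ge k}$. Hence $\sum_{\ell\ge k}\|\psi_\ell\|^2\le C\delta^2\sum_{\ell\ge k}\|\alpha_\ell\|^2$. Summing over $k\le p$ gives $\sum_\ell\min\{\ell,p\}\|\psi_\ell\|^2\le Cp\tau_p$.

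Let $\boldsymbol\psi$ be the operator of convolution with $\psi$, and let $Q$ project on $p$ consecutive lags. Counting entries shows $\|Q\boldsymbol\psi-\boldsymbol\psi Q\|^2=2\sum_\ell\min\{\ell,p\}\|\psi_\ell\|^2$, and likewise for the inverse. Since
\[Q\boldsymbol\psi^{-1}-\boldsymbol\psi^{-1}Q=-\boldsymbol\psi^{-1}(Q\boldsymbol\psi-\boldsymbol\psi Q)\boldsymbol\psi^{-1},\]
we get $\sum_\ell\min\{\ell,p\}\|\pi_\ell\|^2\le Cp\tau_p$. The three bounds follow because $\|\Pi_\ell\|\le C\sum_{k=0}^{p_0}\|\pi_{\ell-k}\|$ for $\ell>p_0$, and $\min\{\ell,p\}\ge p/p_0$ for $\ell>p-p_0$.
\end{proof}

A \emph{coordinate} is a pair $a=(\ell,i)$ consisting of a lag $\ell\in\mathbb Z$ and a label $i\in\{1,\dots,n\}$. For a vector $f$ indexed by coordinates, let $y_t(f)=\sum_{\ell,i}f_{(\ell,i)}y_{i,t-\ell}$, and define $e_t(f)$ in the same way. Then
\[y_t(f)=e_t(\bPsi f),\qquad e_t(f)=y_t(\bPi f),\]
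where $\bPsi,\bPi$ are the convolution operators with coefficients $\Psi_k',\Pi_k'$. They are bounded, mutually inverse, and never decrease lags. Let $\cJ_p$ be the set of coordinates of the controls. Both operators preserve support in $\cJ_\infty$, because $\Psi_0$ is lower triangular.

Let $\mathcal W$ be the closed span of the controls with $p=\infty$. Write the residuals of $y_{j^*,t}$ and $y_{i^*,t+h}-\beta y_{j^*,t}$ after projection on $\mathcal W$ as $e_t(x)$ and $e_t(w)$. The vector $x$ is supported on $(0,j^*)$. The vector $w$ is supported on lags $-h,\dots,-1$ and on the coordinates $(0,i)$ with $i>j^*$. These two supports and $\cJ_\infty$ are pairwise disjoint. Also $c\le\|x\|\le C$ and $\|w\|+|\beta|\le C$.

\begin{lem}\label{lem:pop}
We have $|\beta-\theta|\le C\delta^2$, and $\beta=\theta$ if the shock is invertible. The variables $e_t(x)-\varepsilon_{j^*,t}$ and $e_t(w)-\xi_t$ have $L^2$ norm at most $C\delta$, and they vanish if $m=n$. Consequently,
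\begin{equation}\label{eq:infl}
\frac{\ip{e(x)}{e(w)}}{\|x\|^2}=\frac{\ip{\varepsilon_{j^*}}{\xi}}{\sigma_{j^*}^2}+O_p(\delta T^{-1/2})1\{m>n\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal G\supseteq\mathcal W$ be the closed span of $\varepsilon_{1,t},\dots,\varepsilon_{j^*-1,t}$ and all past shocks. Then $y_{j^*,t}=\varepsilon_{j^*,t}+g_1$ and $y_{i^*,t+h}-\theta y_{j^*,t}=\xi_t+g_2$, with $g_1,g_2\in\mathcal G$. Iterating \eqref{eq:model} shows that each $g_k$ is within $C\delta$ in $L^2$ of a bounded linear combination of $y_{t-1},\dots,y_{t-p_0}$ and $\varepsilon_{1,t},\dots,\varepsilon_{j^*-1,t}$. The latter shocks are within $C\delta$ of $\mathcal W$, by the triangular form of $H$. So the residual $g_k^\perp$ of $g_k$ on $\mathcal W$ has norm at most $C\delta$. Since $\varepsilon_{j^*,t}$, $\xi_t$ and $\mathcal G$ are mutually orthogonal,
\[e_t(x)=\varepsilon_{j^*,t}+g_1^\perp,\qquad \beta-\theta=\frac{E[g_1^\perp g_2^\perp]}{\|x\|^2},\qquad e_t(w)=\xi_t+g_2^\perp-(\beta-\theta)e_t(x).\]
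An invertible shock is proportional to $e_t(x)$, which forces $g_1^\perp=0$. If $m=n$, then $\Theta(L)$ has a one-sided inverse, so $\mathcal G=\mathcal W$ and $g_1^\perp=g_2^\perp=0$. Both sample moments in \eqref{eq:infl} have mean zero, so that display follows from \eqref{eq:var}.
\end{proof}

\subsection{Bounded shocks}

\begin{lem}\label{lem:trunc}
On an enlarged probability space there are i.i.d.\ vectors $\bar\varepsilon_t$ with independent components, mean zero and variance $D$, such that $|\bar\varepsilon_{j,t}|\le CB$, $E\bar\varepsilon_{j,t}^4\le C$, and $E|\varepsilon_{j,t}-\bar\varepsilon_{j,t}|\le CB^{-3}$.
\end{lem}

\begin{proof}
For each $(j,t)$, let $\mathcal E$ be the event that $|\varepsilon_{j,t}|>B$ or that an independent coin with success probability $B^{-4}$ succeeds. Then $B^{-4}\le P(\mathcal E)\le CB^{-4}$, and $E[\varepsilon_{j,t}^2\mid\mathcal E]\le(M/P(\mathcal E))^{1/2}\le CB^2$. Leave the shock unchanged off $\mathcal E$. On $\mathcal E$, replace it by its conditional mean plus an independent fair sign times its conditional standard deviation.
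\end{proof}

A bar on a series means that the same filter is applied to $\bar\varepsilon$. A check denotes the difference, as in $\check y=y-\bar y$. The series $\bar e_t$ is white noise with variance $I_n$, and $\|\bar e_t\|+\|\bar y_t\|\le CB$. Moreover,
\[S\equiv\sum_{t=1}^T(|\check y_t|_1+|\check e_t|_1)=O_p(TB^{-3}).\]
By Young's convolution inequality, for all $f$ supported on lags $-h,\dots,\bar p$,
\begin{equation}\label{eq:young}
\|\check y(f)\|_N\le N^{-1/2}S\|f\|=O_p(\eta^{1/2})\|f\|.
\end{equation}
Each sample cross moment among the variables $y_{i,t-\ell},e_{i,t-\ell}$ with $-h\le\ell\le\bar p$ differs from its barred version by at most
\begin{equation}\label{eq:cross}
C(BS+S^2)/N=O_p(\eta).
\end{equation}

\subsection{Products of sample autocovariances}

For one step of the main proof we add a \emph{probe} series with label $0$. It is $\bar e_{0,t}=\omega1\{t=t_0\}$ for an arbitrary date $t_0$. The variable $\omega$ is independent of everything else, equals each of $\pm B$ with probability $B^{-4}/2$, and is zero otherwise. Vectors and matrices are zero on label $0$ unless we say otherwise. For $a=(\ell,i)$ and $b=(\ell',i')$, let
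\[\Delta_{ab}\equiv\frac1N\sum_{t\in\cT}\big(\bar e_{i,t-\ell}\bar e_{i',t-\ell'}-E[\bar e_{i,t-\ell}\bar e_{i',t-\ell'}]\big).\]
Thus $\ip{\bar e(f)}{\bar e(g)}=f'(I+\Delta)g$ for summable $f,g$.

A \emph{band} is a nonrandom matrix with entries in $[-1,1]$ whose nonzero entries lie in at most $W$ consecutive row lags and all have the same \emph{shift}, defined as row lag minus column lag. A \emph{chain} of length $k$ is an entry
\[Z=(\Delta M_1\Delta\cdots M_{k-1}\Delta)_{ab},\]
where $M_1,\dots,M_{k-1}$ are bands. It is a weighted sum of terms $\Delta_{a_1b_1}\cdots\Delta_{a_kb_k}$ with $a_1=a$ and $b_k=b$. All terms have the same \emph{net shift} $\sum_r(\lag b_r-\lag a_r)$, which equals $\lag b-\lag a$ plus the sum of the shifts of the bands.

The chain is \emph{unbalanced} if its net shift is nonzero, or if in no term are the labels of $a_1,\dots,a_k$ a rearrangement of those of $b_1,\dots,b_k$. In particular, a chain with diagonal bands and $a\ne b$ is unbalanced.

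\begin{lem}\label{lem:chain}
There is a constant $C_0$ such that, with $\rho=C_0(\log T)^{-9}$, every chain of length $k\le q$ satisfies $\|Z\|_{L^q}\le\rho^k$. If the chain is unbalanced or $k=1$, then $\|Z\|_{L^q}\le\rho^kW^{-1/2}$.
\end{lem}

\begin{proof}
\emph{Cumulants.} The $d$-th cumulant of a variable $X$ is at most $d^dE|X|^d$ in absolute value. For $X=\bar\varepsilon_{j,t}$ or $X=\omega$, we have $E|X|^d\le C^dB^{(d-4)_+}$. Since $\bar e_t=\Pi(L)\Theta(L)\bar\varepsilon_t$ and $|\Pi\Theta|_1\le C$, multilinearity gives, for $d\ge2$,
\begin{equation}\label{eq:cum}
\sum_{k_2,\dots,k_d}\ \sup_{t,i_1,\dots,i_d}\big|\cum(\bar e_{i_1,t},\bar e_{i_2,t+k_2},\dots,\bar e_{i_d,t+k_d})\big|\le C^dd!\,B^{(d-4)_+}.
\end{equation}

\emph{Expansion.} Write $Z^q$ as a product of $q$ copies of $Z$ and expand all sample averages. A summand has $R=kq$ centered factors, which we call edges. Edge $r$ of a copy has a first slot with date $t_r-\lag a_r$ and a second slot with date $t_r-\lag b_r$. We use three facts.
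\begin{itemize}
\item The dates and labels of the slots determine the summand. Starting from $a_1=a$, the lags are recovered successively from the date differences and the shifts.
\item Each slot's date ranges over a fixed set of at most $2T$ values, and each edge's date difference over a fixed set of at most $2W$ values.
\item In each copy, the $k$ date differences sum to the net shift.
\end{itemize}
By the moment--cumulant formula, the expectation of a product of $R$ edges is a sum over partitions of the $2R$ slots of the product of the cumulants of the blocks. Singleton blocks contribute zero. Centering removes the partitions in which a block consists of just the two slots of one edge.

\emph{Counting.} Fix a partition that makes a nonzero contribution, with block sizes $d_1,\dots,d_v$. View the blocks as the vertices of a multigraph with these $R$ edges, and let $\chi$ be its number of connected components. Let $X$ be the $q\times v$ matrix whose $(g,i)$ entry is the number of first slots minus the number of second slots that copy $g$ has in block $i$. Let $\varrho$ be its rank.

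Fix the labels and the date offsets within each block, so that one date per block remains. Parametrize these dates by one date per component and the $v-\chi$ differences along a spanning forest. The net shifts impose linear equations on the block dates with coefficient matrix $X$. Each row of $X$ sums to zero on every component, so the equations involve only the forest differences and still have rank $\varrho$. Hence there are at most $(2T)^\chi(2W)^{v-\chi-\varrho}$ choices of dates.

Now sum over labels and offsets using \eqref{eq:cum}. The contribution of the partition to $EZ^q$ is at most $(C\log T)^{2R}\prod_id_i!$ times
\begin{equation}\label{eq:weight}
T^{\chi-R+\frac14\sum_i(d_i-4)_+}\,W^{v-\chi-\varrho}=(W/T)^{v-\chi-\varrho+\gamma}\,W^{-\gamma},
\end{equation}
where
\[\gamma\equiv\varrho+\tfrac14\sum_i\phi(d_i),\qquad \phi(d)\equiv2(d-2)-(d-4)_+.\]
Note that $\phi(2)=0$, $\phi(3)=2$, and $\phi(d)=d$ for $d\ge4$. In particular $\gamma\ge0$.

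\emph{The exponent of $W/T$ is at least $R/2$.} Since $\sum_id_i=2R$,
\[v-\chi-\varrho+\gamma-R/2=\tfrac14\sum_i\{4+\phi(d_i)-d_i\}-\chi.\]
The term in braces is at least $2$, and it equals $4$ if $d_i\ge4$. A component has either at least two blocks, or a single block that contains at least two whole edges. So each component contributes at least $4$ to the sum.

\emph{If $Z$ is unbalanced or $k=1$, then $\gamma\ge q/2$.} Choose a column basis $\mathcal B_1$ of $X$, and a column basis $\mathcal B_2$ of the matrix formed by the remaining columns. Their union $\mathcal B$ has at most $2\varrho$ elements. A nonzero row of $X$ has at least two nonzero entries, because it sums to zero. In fact it has two in $\mathcal B$: either all its nonzero entries lie in $\mathcal B_1$, or it has one in each of $\mathcal B_1$ and $\mathcal B_2$. For such a copy, mark one of its slots in each of two blocks of $\mathcal B$.

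Consider a copy whose row is zero. Every block holds equally many of its first and second slots. If all blocks meeting this copy had size two, they would match its first slots to its second slots. For $k=1$ this is excluded by centering. For general $k$, matched slots must have equal dates and labels because $\bar e$ is white noise, and then $Z$ would not be unbalanced. So some block of size at least three holds two slots of this copy. Mark these two.

We have marked $2q$ slots. A block in $\mathcal B$ holds at most $d_i\le\phi(d_i)+2$ marks. A block outside $\mathcal B$ holds an even number of marks, and none if $d_i=2$, so it holds at most $\phi(d_i)$. Therefore $2q\le\sum_i\phi(d_i)+4\varrho=4\gamma$.

\emph{Conclusion.} The sum of $\prod_id_i!$ over partitions is at most $(2R)!\,2^{2R}$, since any partition with ordered blocks arises by cutting a permutation into pieces. Hence
\[EZ^q\le\big[(CR\log T)^2(W/T)^{1/2}\big]^{R},\]
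with an extra factor $W^{-q/2}$ if $Z$ is unbalanced or $k=1$. As $R\le q^2$, the bracket is at most $C_0(\log T)^{6-15}$.
\end{proof}

We record two consequences. First,
\begin{equation}\label{eq:geo}
\sum_{k\ge2}k\rho^kW^{-1/2}\le C\rho^2W^{-1/2}\le C\eta.
\end{equation}
Second, let $Q_1,Q_2$ each project on at most $W$ consecutive lags. The trace of $(Q_1\Delta Q_2\Delta Q_1)^{q/2}$ is a sum of at most $nW$ chains of length $q$, so
\begin{equation}\label{eq:op}
\big\|\,\|Q_1\Delta Q_2\|_{\op}\big\|_{L^q}\le(nW)^{1/q}\rho\le C\rho.
\end{equation}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

The statements about $\beta-\theta$ are in Lemma \ref{lem:pop}. Put $\epsilon_p=\tau_p+\eta$. All $O_p$ statements in this proof are simultaneous over $p_0\le p\le\bar p$. Write $Z\prec\epsilon$ for $\|Z\|_{L^{q/3}}\le C\epsilon$. Since $q/3\ge2\log T$, any $T^3$ such bounds imply $\max|Z|/\epsilon=O_p(1)$.

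\paragraph{Step 1: trial residuals.}
Expand $\bPsi$ as an absolutely summable combination of shifts, and use \eqref{eq:op} and \eqref{eq:young}. With probability approaching one,
\begin{equation}\label{eq:gram}
c\|f\|\le\|y(f)\|_N\le C\|f\|\quad\text{for all $f$ supported on lags }-h,\dots,\bar p.
\end{equation}

Let $P$ project on $\cJ_p$, and let $P_>$ project on lags above $p$. For $r$ supported on lags $-h,\dots,p$, define
\[f(r)=(I-P_>)\bPi r,\qquad Kr=-\bPsi P_>\bPi r,\qquad\text{so that}\quad \bPsi f(r)=r+Kr.\]
Set the other columns of $K$ to zero. The nonzero rows of $K$ have lags above $p$. The map $f$ is a bijection of the range of $P$, with bounded inverse $P\bPsi$.

Let $K_\ell$ collect the entries of $K$ with shift $\ell\ge1$. Then $K_\ell$ is $\mu_\ell$ times a band, where $\mu_\ell=\sum_{k+k'=\ell}\|\Psi_k\|\|\Pi_{k'}\|$. Below, $z,z_1,z_2$ range over $\{x,w\}$. Lemma \ref{lem:wold} gives
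\begin{equation}\label{eq:K}
\sum_\ell\mu_\ell\le C,\qquad \|K\|^2\le C(1+p\tau_p),\qquad \|Kz\|^2\le C\tau_p,\qquad |Kz|_1\le C.
\end{equation}

Define
\[r_z=\sum_{k=0}^{q/6}(-P\Delta)^kz,\qquad \tilde r_z=r_z-z,\qquad Y_z=y(f(r_z)).\]
The vector $\tilde r_z$ lies in the range of $P$. By the definitions of $x$ and $w$, the series $Y_x$ and $Y_w$ therefore differ from $y_{j^*,t}$ and $y_{i^*,t+h}-\beta y_{j^*,t}$ by linear combinations of the controls. Also $P(I+\Delta)r_z=-(-P\Delta)^{q/6+1}z$. Applying \eqref{eq:op} to the lags $-h,\dots,\bar p$ gives
\begin{equation}\label{eq:normal}
\|\tilde r_z\|+\|\bar e(\tilde r_z)\|_N=O_p(\rho),\qquad \|P(I+\Delta)r_z\|=O_p(1/T).
\end{equation}
For $a\in\cJ_p$ and $\lag b>p$, the entries $(\tilde r_z)_a$ and $(\Delta r_z)_b$ are sums of chains with diagonal bands and distinct endpoints. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:entry}
\|(\tilde r_z)_a\|_{L^q}+\|(\Delta r_z)_b\|_{L^q}\le C\rho W^{-1/2}.
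\end{equation}

\paragraph{Step 2: terms with one factor $\Delta$.}
Let $G_p=|z_1'\Delta Kz_2|+|(Kz_2)'\Delta Kz_2|$. We claim that $G_p=O_p(\epsilon_p)$.

The quantity $|P_>\bPi z_2|_1$ is bounded and nonincreasing in $p$. So we can split the range of $p$ into at most $CT^{1/4}$ intervals, on each of which it varies by at most $T^{-1/4}$. Let $[p',p'']$ be one of them and put $v_b=|(\bPi z_2)_b|$. For $p\in[p',p'']$,
\[|G_p-G_{p''}|\le\sum_{b:\,p'<\lag b\le p''}v_b\Big(|(z_1'\Delta\bPsi)_b|+2\sum_{a}v_{a}|(\bPsi'\Delta\bPsi)_{ab}|\Big).\]
By \eqref{eq:var}, applied to $\bar\varepsilon$, the right side has $L^2$ norm at most $CT^{-3/4}$. Its maximum over intervals is thus $O_p(T^{-5/8})$.

At the right endpoints, \eqref{eq:var} and \eqref{eq:K} give $EG_{p''}^2\le C\tau_{p''}/T$. If $\tau_{p''}=0$, then $G_{p''}=0$. Otherwise $G_{p''}\le\tau_{p''}+G_{p''}^2/\tau_{p''}$, and the last term sums over intervals to $O_p(T^{-3/4})$. Since $\tau_{p''}\le\tau_p$, the claim follows.

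\paragraph{Step 3: the remaining terms with bounded shocks.}
We show that
\begin{align}
\ip{\bar e(r_x)}{\bar e(r_w)}&=x'\Delta w+O_p(\eta),\label{eq:A}\\
\ip{\bar e(r_{z_1})}{\bar e(Kr_{z_2})}&=O_p(\epsilon_p),\label{eq:B}\\
\|K'\Delta r_z\|^2+\|\bar e(Kr_z)\|_N^2&=O_p(\epsilon_p).\label{eq:C}
\end{align}
In each expansion below, the chains have length at most $q/3+2\le q$, and those of length $k$ have total absolute weight at most $Ck$. By Lemma \ref{lem:chain} and \eqref{eq:geo}, the unbalanced chains of length at least two sum to a quantity that is $\prec\eta$.

For \eqref{eq:A}, use \eqref{eq:normal} and $x'r_w=0$ to get
\[r_x'(I+\Delta)r_w=x'\Delta w+x'\Delta\tilde r_w+O_p(1/T).\]
The chains in $x'\Delta\tilde r_w$ have length at least two. They are unbalanced because $x$ and $w$ have disjoint supports.

For \eqref{eq:B}, note that $r_{z_1}'K=0$. The left side is therefore
\[z_1'\Delta Kz_2+\tilde r_{z_1}'\Delta Kz_2+\sum_{\ell>h}r_{z_1}'\Delta K_\ell\tilde r_{z_2}+\sum_{\ell\le h}r_{z_1}'\Delta K_\ell\tilde r_{z_2}.\]
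Step 2 handles the first term. The second and third consist of chains of length at least two with nonzero net shift, since $z_1,z_2$ have lags in $[-h,0]$ and $Kz_2$ has lags above $p$. For $\ell\le h$, $K_\ell$ has at most $hn^2$ nonzero entries. By \eqref{eq:entry}, the fourth term is then $\prec\rho^2/W\le C\eta$.

For \eqref{eq:C}, expand
\[\|K'\Delta r_z\|^2=\sum_{\ell,\ell'}r_z'\Delta K_\ell K_{\ell'}'\Delta r_z,\qquad
\|\bar e(K\tilde r_z)\|_N^2=\sum_{\ell,\ell'}\tilde r_z'K_\ell'(I+\Delta)K_{\ell'}\tilde r_z.\]
A product of two bands here is $n$ times a band. So the terms with $|\ell-\ell'|>h$ consist of chains of length at least two with nonzero net shift. Let $Q_\ell$ project on lags $\ell-h,\dots,\ell+p$. By Cauchy--Schwarz, the other terms total at most
\[C\sum_\ell\sum_{a,b}(K_\ell)_{ba}^2\Big\{(\Delta r_z)_b^2+(1+\|Q_\ell\Delta Q_\ell\|_{\op})(\tilde r_z)_a^2\Big\}.\]
By H\"older's inequality, \eqref{eq:op}, \eqref{eq:K} and \eqref{eq:entry}, this is $\prec(1+p\tau_p)\rho^2/W\le C\epsilon_p$. Finally, $\|\bar e(Kz)\|_N^2=O_p(\epsilon_p)$ by \eqref{eq:K} and Step 2.

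\paragraph{Step 4: restoring the original shocks.}
We show that
\begin{equation}\label{eq:D}
\ip{\bar e(r_{z_1})}{\check y(f(r_{z_2}))}=O_p(\eta).
\end{equation}
The left side equals $N^{-1}\sum_{t_0=1}^T\sum_i\check y_{i,t_0}\,c_{i,t_0}$, where
\[c_{i,t_0}=\sum_{\ell:\,t_0+\ell\in\cT}\bar e_{t_0+\ell}(r_{z_1})\,f(r_{z_2})_{(\ell,i)}.\]
Let $c^0_{i,t_0}$ be the same expression with $z_1,z_2$ in place of $r_{z_1},r_{z_2}$. Then $|c^0_{i,t_0}|\le CB$.

Place the probe at date $t_0$. Let $E_i$ be the matrix that moves each coordinate $(\ell,i)$ to $(\ell,0)$ and annihilates the others. Then
\[N^{-1}\omega\,(c_{i,t_0}-c_{i,t_0}^0)=r_{z_1}'\Delta E_if(r_{z_2})-z_1'\Delta E_if(z_2).\]
The map $E_if$ is an absolutely summable combination of bands. So the right side is a combination of chains of length at least two, with weights as in Step 3. Label $0$ occurs exactly once in each term, so all these chains are unbalanced, and the $L^q$ norm of the right side is at most $C\eta$.

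Now $\omega$ is independent of $c_{i,t_0}-c^0_{i,t_0}$, and $\|\omega\|_{L^q}=B^{1-4/q}\ge cB$. Hence $\|c_{i,t_0}-c_{i,t_0}^0\|_{L^q}\le CN\eta/B\le CB$. It follows that $\max_{i,t_0,p}|c_{i,t_0}|=O_p(B)$. The left side of \eqref{eq:D} is thus $O_p(SB/N)=O_p(B^{-2})$.

\paragraph{Step 5: conclusion.}
Write $Y_z=\bar e(r_z)+F_z$, where $F_z=\bar e(Kr_z)+\check y(f(r_z))$. By \eqref{eq:C} and \eqref{eq:young}, $\|F_z\|_N^2=O_p(\epsilon_p)$. Together with \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:D}, this gives
\[\ip{Y_x}{Y_w}=x'\Delta w+O_p(\epsilon_p).\]

Let $\hat P$ be the in-sample projection on the controls. Every linear combination of the controls is $y(f(v))$ for some $v=Pv$, and $\|v\|\le C\|y(f(v))\|_N$ by \eqref{eq:gram}. Uniformly over such $v$,
\[\ip{y(f(v))}{\bar e(r_z)}=v'P(I+\Delta)r_z+v'K'\Delta r_z+\ip{\check y(f(v))}{\bar e(r_z)}=O_p(\epsilon_p^{1/2})\|v\|.\]
Therefore $\|\hat PY_z\|_N=O_p(\epsilon_p^{1/2})$. The least-squares residuals $\hat x=(I-\hat P)Y_x$ and $\hat w=(I-\hat P)Y_w$ then satisfy
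\begin{equation}\label{eq:final}
\begin{gathered}
\ip{\hat x}{\hat w}=x'\Delta w+O_p(\epsilon_p),\\
\|\hat x\|_N^2=\|x\|^2+O_p(\rho+\epsilon_p^{1/2}),\qquad \|\hat w\|_N^2=\|w\|^2+O_p(\rho+\epsilon_p^{1/2}).
\end{gathered}
\end{equation}
Also $\|\hat x\|_N\ge c$ by \eqref{eq:gram}, and $x'\Delta w=O_p(T^{-1/2})$ by \eqref{eq:var}. Since $T^{-1/2}(\rho+\epsilon_p^{1/2})\le C\epsilon_p$, the Frisch--Waugh theorem yields
\[\hat\beta_h(p)-\beta=\frac{\ip{\hat x}{\hat w}}{\|\hat x\|_N^2}=\frac{x'\Delta w}{\|x\|^2}+O_p(\epsilon_p).\]
By \eqref{eq:cross}, $x'\Delta w=\ip{e(x)}{e(w)}+O_p(\eta)$. Apply \eqref{eq:infl}, recalling that $\zeta>0$ if $m>n$. \qed

\subsection{Proof of Corollary \ref{cor:cover}}\label{app:cover}

In both cases $\tau_{\underline p}+|\beta-\theta|=o(T^{-1/2})$. Since $\tau_p$ is nonincreasing, Proposition \ref{prop:main} gives $\hat\beta_h(\hat p)-\theta=\ip{\varepsilon_{j^*}}{\xi}/\sigma_{j^*}^2+o_p(T^{-1/2})$. The summands $\xi_t\varepsilon_{j^*,t}$ are $h$-dependent and serially uncorrelated. They have bounded fourth moments and variance $\sigma_{j^*}^2E\xi_t^2\ge\sigma_{j^*}^2\Sigma_{i^*i^*}\ge c$. The central limit theorem for $h$-dependent triangular arrays applies, and $N/T\to1$. Finally $\hat\xi=\hat w-(\hat\beta_h-\beta)\hat x$, so \eqref{eq:final} and Lemma \ref{lem:pop} give $T\,\se(\hat p)^2/V_h\overset{p}{\to}1$. \qed

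\subsection{Proof of Corollary \ref{cor:ic}}\label{app:ic}

Choose $\zeta'$ strictly between $1/4$ and $\min\{\zeta,\gamma/2,1/2\}$. Let $p_1$ be the smallest $p\in\{1,\dots,p_0\}$ with $\sum_{\ell>p}\|A_\ell\|\le T^{-\zeta'}$. By passing to subsequences, we may take $p_1$ to be constant.

Move the lags beyond $p_1$ to the right side of \eqref{eq:model}. Since $DH'\Sigma^{-1}$ is a right inverse of $H$, this adds $DH'\Sigma^{-1}\sum_{\ell>p_1}A_\ell L^\ell\Theta(L)$ to the MA polynomial. The same DGP thus satisfies Assumption \ref{asn} with $(p_1,\zeta')$ in place of $(p_0,\zeta)$ and a larger $M$. By Corollary \ref{cor:cover}, it remains to show that $P(\hat p<p_1)\to0$.

The VAR($p_0$) estimates satisfy $\hat A_\ell-A_\ell=O_p(\delta+T^{-1/2})=o_p(T^{-\zeta'})$, by \eqref{eq:var} and \eqref{eq:gram}. For $p<p_1$, the matrix $\hat\Sigma(p)-\hat\Sigma(p_0)$ is positive semidefinite. With probability approaching one, its trace is at least $c\sum_{\ell>p}\|\hat A_\ell\|^2\ge cT^{-2\zeta'}$, again by \eqref{eq:gram}. As $\hat\Sigma(p_0)-\Sigma=o_p(1)$, on such an event
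\[\log\det\hat\Sigma(p)-\log\det\hat\Sigma(p_0)\ge\log(1+cT^{-2\zeta'})>p_0g_T,\]
and $p$ is not selected. \qed

\subsection{Proof of Proposition \ref{prop:lasso}}\label{app:lasso}

Let $\epsilon=\tau_p+\lambda\delta+\lambda^2$, and define $P,K$ as in Appendix \ref{app:main}. Use Lemma \ref{lem:chain} with $k=1$, the bounds $|\Psi|_1\le C$ and \eqref{eq:cross}, and the fact that $\rho W^{-1/2}=o(\lambda)$. With probability approaching one, every entry of the sample Gram matrix of the controls is within $\lambda$ of its expectation, and
\[\max_{a\in\cJ_p}|\ip{y(\iota_a)}{e(z)}|\le\lambda/2\quad\text{for }z\in\{x,w,\beta x+w\}.\]
We work on this event.

Each dependent variable equals $y_t(g)+e_t(z)+U_t$, where $z=x$ or $z=\beta x+w$, $g=-P\bPi z$, and $U_t=e_t(Kz)$. By Lemma \ref{lem:wold}, $EU_t^2\le C\tau_p$, and the part of $g$ outside $\cJ_{p_0}$ has $\ell_1$ norm at most $C\delta$. Let $g+v$ be the lasso solution, let $v_0$ be the part of $v$ on $\cJ_{p_0}$, and put $F=y(v)-U$. The lasso residual is $e(z)-F$. Comparing the objective at $g+v$ and at $g$ gives
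\[\|F\|_N^2\le\|U\|_N^2+2\ip{y(v)}{e(z)}+2\lambda(|g|_1-|g+v|_1).\]
Since $|g|_1-|g+v|_1\le2|v_0|_1-|v|_1+C\delta$, it follows that
\[\|F\|_N^2+\lambda|v|_1\le\|U\|_N^2+4\lambda|v_0|_1+C\lambda\delta.\]
The population Gram matrix has eigenvalues at least $c$, so $c\|v\|^2\le\|y(v)\|_N^2+\lambda|v|_1^2$. Hence
\[|v_0|_1\le C\|v\|\le C(\|F\|_N+\|U\|_N+\lambda^{1/2}|v|_1).\]
Substituting this and absorbing terms yields $\|F\|_N^2+\lambda|v|_1=O_p(\epsilon)$.

For $z_1\in\{x,w\}$, the moment $\ip{e(z_1)}{U}$ has mean zero and variance at most $C\tau_p/T$. So $|\ip{e(z_1)}{F}|\le\lambda|v|_1+O_p(\sqrt{\tau_p/T})=O_p(\epsilon)$. Applying these bounds to both lasso regressions gives
\[\ip{\tilde x}{\tilde z-\beta\tilde x}=\ip{e(x)}{e(w)}+O_p(\epsilon),\qquad \|\tilde x\|_N^2=\|x\|^2+O_p(\epsilon+T^{-1/2}).\]
As $\epsilon\to0$, the result follows from \eqref{eq:infl}. \qed

\subsection{Proof of Proposition \ref{prop:pair}}\label{app:pair}

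For later use we start from a Gaussian DGP with variance $D_0$ and a fixed, finitely supported MA polynomial $\alpha^0$, where $\zeta>0$ unless $\alpha^0=0$. Write $j=j^*$. Choose $k$ with $H_{i^*k}\ne0$, which is possible because $\Sigma$ is nonsingular. For small $u>0$, an integer $J\ge1$ and a unit vector $\nu$, set
\begin{align*}
\Phi(L)&=I-u\,\iota_k\iota_j'L^h+\sqrt u\,L^J(\iota_j+\iota_kL^h)\nu',\\
\Lambda&=I+u\,\iota_j\iota_j'+(u+u^2)\iota_k\iota_k'.
\end{align*}
Direct multiplication gives, whether or not $k=j$,
\begin{equation}\label{eq:allpass}
\begin{gathered}
\Phi(z)\Phi(1/z)'=\Lambda+\Xi(z)+\Xi(1/z)',\\
\Xi(z)=\sqrt u\,z^{-J}(I-u\,\iota_k\iota_j'z^h)\,\nu\,(\iota_j+\iota_kz^{-h})'.
\end{gathered}
\end{equation}
The alternative DGP keeps $A(L)$ and $H$, and has Gaussian shocks with
\[D_1=D_0\Lambda^{-1},\qquad I+\delta\alpha^1(L)=[I+\delta\alpha^0(L)]\,D_1^{1/2}\Phi(L)D_1^{-1/2}.\]
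By \eqref{eq:allpass}, the two autocovariance generating functions of $y_t$ differ by
\begin{equation}\label{eq:diff}
\Theta^0(z)D_1^{1/2}\{\Xi(z)+\Xi(1/z)'\}D_1^{1/2}\Theta^0(1/z)',
\end{equation}
where $\Theta^0$ is the original impulse response polynomial. If $J>h$ or $\nu_j=0$, the two impulse responses satisfy
\begin{equation}\label{eq:gap}
\theta^1-\theta^0=-uH_{i^*k}(D_{1,kk}/D_{1,jj})^{1/2}.
\end{equation}

If $m=n$, take $J=3T$ and any $\nu$. The powers of $z$ in $\Xi$ are at most $h-3T$, and the coefficients of $\Theta^0$ decay geometrically, uniformly in $T$. So the covariance matrices of $(y_1,\dots,y_T)$ differ by $O(e^{-cT})$ in Frobenius norm. The original covariance matrix has eigenvalues at least $c$, so the total variation distance between the two Gaussian laws tends to zero.

If $m>n$ and $\alpha^0=0$, take $J=1$ and $\nu$ in the null space of $HD_1^{1/2}$. The triangular form of $H$ forces $\nu_j=0$. Then $HD_1^{1/2}\Xi(z)=0$, so \eqref{eq:diff} vanishes and the two laws are identical.

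Now set $\alpha^0=0$ and $u=c_1T^{-2\zeta}(J+h)^{-2s}$. The polynomial $\alpha^1$ is supported on lags at most $J+h$, with $|\alpha^1|_1\le C\sqrt{c_1}(J+h)^{-s}$. Also $\|D_1-D_0\|\le Cc_1$. For a small enough constant $c_1$, the alternative therefore belongs to $\cP(\zeta,s)$. By \eqref{eq:gap}, $|\theta^1-\theta^0|\ge cT^{-2\zeta^*}$. \qed

\subsection{Proof of Corollary \ref{cor:frontier}}\label{app:frontier}

Let $P_0,P_1$ be the two laws in Proposition \ref{prop:pair}, with responses $\theta^0,\theta^1$.

(i) Sufficiency follows from Corollary \ref{cor:cover} and \eqref{eq:taubound}. Conversely, any such estimator has $P_1(\hat\theta\le\theta^1)\to1/2$, and hence $P_0(\hat\theta\le\theta^1)\to1/2$. Asymptotic normality under $P_0$ then forces $\sqrt T(\theta^1-\theta^0)\to0$, so $\zeta^*>1/4$.

(ii) Under $P_0$, the interval contains both $\theta^0$ and $\theta^1$ with probability at least $1-2\kappa-o(1)$.

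(iii) For $\zeta^*>1/4$, the rate is attained by part (i). Otherwise use $\tilde\beta_h(\lfloor T/2\rfloor)$. By Proposition \ref{prop:lasso}, Lemma \ref{lem:pop} and \eqref{eq:taubound}, its error is $O_p(T^{-2\zeta^*}+\lambda T^{-\zeta})$. The second term is negligible if $\zeta>0$ or $\zeta^*<1/4$.

Proposition \ref{prop:pair} rules out a uniform error of $o_p(T^{-2\zeta^*})$. To rule out $o_p(T^{-1/2})$, consider exact Gaussian VARs. The response is a polynomial in $A_1$ with leading part $\iota_{i^*}'A_1^hH\iota_{j^*}$, which is not identically zero. So its gradient is nonzero at some VAR in the class near the baseline. Moving $A_1$ by $T^{-1/2}$ in that direction gives contiguous laws whose responses differ by at least $cT^{-1/2}$. \qed

\subsection{Proof of Proposition \ref{prop:point}}\label{app:point}

The pairs $(\alpha,D)$ form an open subset of a Banach space with norm $|\alpha|_1+\|D\|$. For integers $r\ge1$, let $\mathcal F_r$ be the set of pairs at which
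\[P(\sqrt T|\hat\theta-\theta_{h,T}|>r)\le1/3\quad\text{for all }T\ge r.\]
For each $T$, the response $\theta_{h,T}$ is continuous in $(\alpha,D)$, and the nondegenerate Gaussian law of the data is continuous in total variation. The displayed probability is therefore lower semicontinuous, and $\mathcal F_r$ is closed.

If the proposition were false, these sets would cover the parameter space. By Baire's theorem, some $\mathcal F_r$ would have an interior point $(\alpha^0,D_0)$, which we can take to have finitely supported $\alpha^0$. Apply the construction of Appendix \ref{app:pair} with $J=3T$ and $u=T^{-2\zeta}/\log T$. Then $|\alpha^1-\alpha^0|_1\le C\sqrt u/\delta\to0$ and $D_1\to D_0$, so $(\alpha^1,D_1)\in\mathcal F_r$ for large $T$.

The total variation distance between the two laws tends to zero. Hence, with probability at least $1/3-o(1)$, the estimator is within $r/\sqrt T$ of both responses. This contradicts \eqref{eq:gap}, because $\sqrt T\,u\to\infty$. \qed

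\end{document}
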